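\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ks}{\mathsf{S}}
\newcommand{\kp}{\mathsf{P}}
\newcommand{\kf}{\mathsf{F}}
\newcommand{\kn}{\mathsf{N}}
\newcommand{\kr}{\mathsf{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Unavoidable minors for $\ell_p$-dimension]{Unavoidable minors for $\ell_p$-dimension: all $p$, and a polynomial bound for $p=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$\ell_p$-dimension} of a graph is the least $N$ such that the edge lengths of any placement of its vertices in $\ell_p$ can be reproduced in $\ell_p^N$. Fiorini, Huynh, Joret and Muller found the unavoidable minors of graphs with large $\ell_p$-dimension for $p=2$ and $p=\infty$.

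We find them for every other $p$. For $p=1$ they are the same four families as for $p=\infty$. For $1<p<\infty$ with $p\neq2$ there are six families, which do not depend on $p$.

We also lower the threshold in their theorem for $p=\infty$ from triply exponential to polynomial, and show that it is at least cubic.
\end{abstract}

\section{Introduction}

Suppose that the vertices of a graph are placed in $\ell_p^K=(\RR^K,\|\cdot\|_p)$, and that we want to lower the dimension without changing the length of any edge. A \emph{distance function} on a finite simple graph $G$ is a map $d:E(G)\to\RR_{\ge0}$ under which no edge is longer than a path between its ends. An \emph{isometric embedding} of $(G,d)$ in $\ell_p^N$ is a map $\phi:V(G)\to\RR^N$ with $\|\phi(u)-\phi(v)\|_p=d(uv)$ for all $uv\in E(G)$. If one exists for some $N$, then $d$ is \emph{$\ell_p$-realizable}. The \emph{$\ell_p$-dimension} $f_p(G)$ is the least $N$ that works for all $\ell_p$-realizable $d$.

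This parameter is minor-monotone, and it is at most $\binom{|V(G)|}2$ by a theorem of Ball~\cite{Ball}. Its excluded minors are known only in low dimension. Belk and Connelly~\cite{Belk,BC} found them for $f_2\le3$, and Fiorini, Huynh, Joret and Varvitsiotis~\cite{FHJV} for $f_1\le2$ and $f_\infty\le2$. Dewar, Kastis, Kitson and Sims~\cite{DKKS} treated all normed planes. See~\cite{SW} for the connection with rigidity theory.

Fiorini, Huynh, Joret and Muller~\cite{FHJM} asked instead which minors are unavoidable when $f_p$ is large. They showed that the answer is grids for $p=2$, and their main theorem gives four families for $p=\infty$. To our knowledge, no answer was known for any other $p$.

We now describe the families. Throughout, $k\ge3$. Glue $k$ copies of $K_4$ along edges in one of three ways:
\begin{itemize}
\item all along a single edge, which gives $\ks_k^+$;
\item in a row, the two gluing edges of each copy being disjoint, which gives $\kp_k^+$;
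\item in a row, the gluing edges being distinct and sharing one vertex, which gives $\kf_k^+$.
\end{itemize}
Deleting the gluing edges gives $\ks_k$, $\kp_k$ and $\kf_k$. The graph $\kn_k$ is the square of a path on $2k+2$ vertices, plus an edge joining the ends of the path. These are the four families of~\cite{FHJM}. We also need the wheel $W_k$ with $k$ spokes, the graph $K_{3,k}$, and the \emph{ring} $\kr_k$. The ring consists of a cycle $a_0m_1a_1\cdots m_ka_ka_0$ and, for each $i\in[k]$, a vertex $y_i$ adjacent to $a_{i-1}$, $m_i$ and $a_i$. Let
\[
\U_p^k=\begin{cases}\{\ks_k,\kp_k,\kf_k,\kn_k\}&\text{if }p\in\{1,\infty\},\\
\{\ks_k,\kp_k,\kf_k,\kr_k,W_k,K_{3,k}\}&\text{if }1<p<\infty,\ p\ne2.\end{cases}
\]
A \emph{$\U_p^k$ minor} is a minor that belongs to $\U_p^k$.

\begin{theorem}\label{thm:all}
Let $p\in[1,\infty]\setminus\{2\}$. There is a function $g_p$ such that every graph $G$ with $f_p(G)>g_p(k)$ has a $\U_p^k$ minor. Conversely, $\min\{f_p(H):H\in\U_p^k\}\to\infty$ as $k\to\infty$.
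\end{theorem}

The case $p=\infty$ is the main theorem of~\cite{FHJM}, whose proof gives a triply exponential $g_\infty$. Our second result improves this.

\begin{theorem}\label{thm:poly}
The least function $g_\infty$ for which Theorem~\ref{thm:all} holds satisfies
\[
\lfloor (k-3)/32\rfloor^3\le g_\infty(k)\le k^{O(1)}.
\]
\end{theorem}

Every $H\in\U^k_\infty$ has $f_\infty(H)>k$~\cite[Theorem~1]{FHJM}. So the four families determine $f_\infty$ up to a polynomial, but not up to a constant factor. The exponent in our upper bound is large, and we do not know whether the true exponent is $3$.

Together with the Euclidean case of~\cite{FHJM}, Theorem~\ref{thm:all} settles boundedness for all $p$.

\begin{corollary}
Let $\mathcal C$ be a minor-closed class. Then $f_2$ is bounded on $\mathcal C$ if and only if $\mathcal C$ omits a planar graph. For $p\ne2$, $f_p$ is bounded on $\mathcal C$ if and only if $\mathcal C\cap\U_p^k=\emptyset$ for some $k$. In particular, $f_1$ and $f_\infty$ are bounded on the same classes.
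\end{corollary}

Sections~\ref{sec:views} and~\ref{sec:tools} collect metric tools, and Section~\ref{sec:cert} proves all the lower bounds. In Section~\ref{sec:2conn} we decompose $2$-connected graphs and complete the proof for $p<\infty$. Section~\ref{sec:3conn} refines the decomposition with polynomial bounds, and Section~\ref{sec:finish} deduces the upper bound in Theorem~\ref{thm:poly}. We use several structural lemmas of~\cite{FHJM}, stated where needed and numbered as in the arXiv version.

\section{Alternative views of $\ell_\infty$- and $\ell_1$-dimension}\label{sec:views}

We take $G$ connected and extend $d$ to all pairs of vertices by shortest paths. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. A \emph{bond} is the set of edges between two complementary connected sets.

A \emph{potential} is a function $\phi:V(G)\to\RR$ with $|\phi(u)-\phi(v)|\le d(uv)$ for every edge $uv$. The edge is \emph{tight} if equality holds. Then $(G,d)$ embeds in $\ell_\infty^N$ if and only if there are $N$ potentials such that every edge is tight for one of them. Every $1$-Lipschitz function on a subset of $V(G)$ extends to a potential, by McShane's extension theorem.

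A \emph{cut decomposition} of $d$ is a system of weights $\lambda_X\ge0$, for $X\subseteq V(G)$, such that
\[
d(uv)=\sum_X\lambda_X|\one_X(u)-\one_X(v)|\qquad\text{for all }uv\in E(G).
\]
One exists if and only if $d$ is $\ell_1$-realizable~\cite{DL}. Since every cut is a disjoint union of bonds, we may assume that only sides of bonds have positive weight.

A multiset $U$ of edges is \emph{$c$-separated} by a cut decomposition if its members can be coloured with $c$ colours so that no $X$ with $\lambda_X>0$ cuts two members of the same colour. This notion plays the role of the compressible edge sets of~\cite{FHJM}.

\section{Metric tools}\label{sec:tools}

The first lemma is essentially known; see~\cite{FHJV,DKKS}.

\begin{lemma}\label{lem:basic}
Let $p\in[1,\infty]$. Then $f_p(G)$ is the maximum of $f_p$ over the blocks of $G$. If $G'$ is obtained from $G$ by deleting a vertex $w$ of degree $2$ and making its neighbours adjacent, then $f_p(G)\le\max\{2,f_p(G')\}$. In particular, graphs of treewidth at most $2$ have $f_p\le2$.
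\end{lemma}
\begin{proof}
Embeddings of blocks can be combined by translation. Let $u,v$ be the neighbours of $w$. Given a placement of $G$, reproduce the edge lengths of $G'$ in dimension at least $2$. The sphere of radius $d(uw)$ about $u$ is connected. So the distance to $v$ takes on this sphere every value that the triangle inequality allows, including $d(vw)$.
\end{proof}

Thus, for upper bounds, we may assume that $G$ is $2$-connected with minimum degree at least $3$.

\begin{lemma}\label{lem:sums}
Let $G=G_1\cup G_2$. If $G_1\cap G_2$ is an edge and $p<\infty$, then $f_p(G)\le f_p(G_1)+f_p(G_2)$. If it is a triangle, then $f_1(G)\le4(f_1(G_1)+f_1(G_2))$.
\end{lemma}
\begin{proof}
Embed $G_1$ and $G_2$ separately. Any coordinate can be reflected, translated, or split into $\theta^{1/p}$ and $(1-\theta)^{1/p}$ times itself. A coordinate that is constant on $G_1\cap G_2$ extends to $G$ by that constant.

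For a common edge $e$, the other coordinates give two partitions of the number $d(e)^p$. Split them according to a common refinement with at most $f_p(G_1)+f_p(G_2)$ parts, and match them up.

For a triangle, its three values divide $\RR$ into at most four intervals. Replace each coordinate by its truncations to these intervals. On the triangle, each new coordinate is constant or, up to reflection and translation, a multiple of $\one_{\{z\}}$ for a vertex $z$. The sum of these multiples is determined by $z$ and the side lengths. So we can refine and match as before, separately for each $z$.
\end{proof}

The next lemma combines two standard devices: gluing tripods, and greedily colouring paths in a tree.

\begin{lemma}\label{lem:tree}
Let $K$ be a connected graph of treewidth at most $2$, and let $U$ be a multiset of edges with at most $b\ge1$ members in each bond. Then every distance function on $K$ has a cut decomposition by which $U$ is $2b$-separated.
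\end{lemma}
\begin{proof}
We construct, by induction, a map from $V(K)$ to a weighted tree that preserves edge lengths, and such that each tree edge induces a bond of $K$. Take a vertex $w$ of degree $1$ or $2$. In the first case, treat $K-w$ and add a pendant edge for $w$ (unless it would have length zero).

In the second case let $u,v$ be the neighbours of $w$, and treat $K-w+uv$ with the new edge of length $d(u,v)$. Place $w$ at the end of a new leg of length $\frac12(d(uw)+d(vw)-d(u,v))$, attached at the appropriate point between the images of $u$ and $v$. In each old cut, $w$ joins the side of $u$ or of $v$, so both sides remain connected. If the leg has positive length, then a shortest $u$--$v$ path avoids $w$, so the edges at $w$ also form a bond.

The tree edges give a cut decomposition. The members of $U$ become paths in the tree, and each tree edge lies on at most $b$ of them. Root the tree and colour the paths in order of the depth of their top vertices. An earlier path that shares an edge with a path $P$ contains one of the at most two top edges of $P$. Hence $2b$ colours suffice.
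\end{proof}

\begin{lemma}\label{lem:l1}
A graph with a vertex cover of size $\tau$ has $f_1\le2^\tau$. A wheel has $f_1\le2^9$, and each of its $\ell_1$-realizable distance functions has a cut decomposition by which the rim edges are $9$-separated.
\end{lemma}
\begin{proof}
Suppose that the sets of positive weight are sorted into $N$ classes so that, for each edge $uv$, the numbers $\one_X(u)-\one_X(v)$ do not take both signs within a class. Summing $\lambda_X\one_X$ over each class then gives an embedding in $\ell_1^N$. For the first claim, sort the sets by their trace on the vertex cover.

Consider a wheel with centre $c$ and rim $u_0u_1\cdots u_nu_0$. The side of a bond that avoids $u_0$ is $I$ or $I\cup\{c\}$, where $I$ is a possibly empty interval of $u_1\cdots u_n$. Choose a cut decomposition on these sets that maximizes $\sum\lambda_X|I|^2$. Two intersecting intervals of the same kind are then nested, since otherwise we could shift weight to their union and intersection.

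Thus, for each of the two kinds, the pairs of rim edges that are cut together form an outerplanar graph on the set of rim edges. The product of two proper $3$-colourings is the required colouring.

Finally, orient the rim, complement sets so that none contains $c$, and sort each $X$ by the set of colours of the rim edges that leave it. This gives $2^9$ classes as above.
\end{proof}

\begin{lemma}\label{lem:l1glue}
Let $f_1(K)\le N$. Let $U$ be a multiset of edges of $K$ that is $c$-separated by some cut decomposition of each $\ell_1$-realizable distance function on $K$. Obtain $G$ by gluing, along each $e\in U$, a graph $G_e$ with $f_1(G_e)\le M$. Then $f_1(G)\le NM^c+M$.
\end{lemma}
\begin{proof}
Let $d$ be $\ell_1$-realizable on $G$. For $e=uv\in U$, embed $G_e$ with coordinates $x_{e,1},\dots,x_{e,M}$, where $x_{e,i}(u)=0$ and $x_{e,i}(v)=\delta_{e,i}\ge0$. For each $i$, extend by zero those $x_{e,i}$ with $\delta_{e,i}=0$, and add them up. This gives $M$ coordinates on $G$.

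Take the cut decomposition and the colouring on $K$. For a set $X$ of positive weight and a colour $j$, let $\omega_{X,j}(i)=\delta_{e,i}/d(e)$ if $X$ cuts a member $e$ of colour $j$. Otherwise let $\omega_{X,j}(i)=1/M$. For $\pi\in[M]^c$, let $d_\pi$ be the distance function on $K$ given by the weights $\lambda_X\prod_j\omega_{X,j}(\pi_j)$. Then $\sum_\pi d_\pi=d$ on $K$, and
\[
\sum_{\pi:\pi_j=i}d_\pi(e)=\delta_{e,i}\qquad\text{if $e$ has colour $j$.}
\]
Embed each $(K,d_\pi)$ in $\ell_1^N$. Extend each of its coordinates $y$ to $G_e$, where $e=uv$ has colour $j$ and $i=\pi_j$, as
\[
y(u)+(y(v)-y(u))\,x_{e,i}/\delta_{e,i},
\]
or as a constant if $\delta_{e,i}=0$. By the two identities above, the $NM^c+M$ coordinates together give every edge of $G$ its length.
\end{proof}

\section{Certificates of large $\ell_p$-dimension}\label{sec:cert}

The next three lemmas prove the second part of Theorem~\ref{thm:all} for $p<\infty$.

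\begin{lemma}
Every $H\in\U_1^k$ has $f_1(H)>1+\log_2k$.
\end{lemma}
\begin{proof}
The four graphs are planar. On a graph with no $K_5$ minor, every distance function has a cut decomposition (Seymour~\cite{Sey}; see also~\cite{DL}). Since $\ell_1^N$ embeds isometrically in $\ell_\infty^{2^{N-1}}$, we get $2^{f_1(H)-1}\ge f_\infty(H)>k$.
\end{proof}

\begin{lemma}\label{lem:five}
Let $1<p<\infty$ and $p\ne2$. Each of $\ks_{2k}$, $\kp_{2k}$, $\kf_{2k}$, $\kr_k$ and $K_{3,k+3}$ has $f_p>k$.
\end{lemma}
\begin{proof}
The \emph{profile} of a vector $u\neq0$ is the vector with entries $|u_j|^p/\|u\|_p^p$. Fix positive reals $\theta_0,\dots,\theta_k$ with sum $1$ that are linearly independent over $\mathbb Q$. Let $a,b\in\ell_p^{k+1}$ be such that $b-a$ has profile $(\theta_0,\dots,\theta_k)$. The \emph{$i$th gadget} on $a,b$ consists of $a$, $b$, their midpoint $m$, and the point $y$ that agrees with $b$ in coordinate $i$ and with $a$ elsewhere.

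Suppose that $a',b',m',y'\in\ell_p^N$ have the same six distances. By strict convexity, $m'$ is the midpoint of $a'$ and $b'$. Put $\alpha=y'-m'$ and $\beta=b'-m'$. The distances give
\[
\sum_j\Big(|\alpha_j+\beta_j|^p+|\alpha_j-\beta_j|^p-2^{p-1}(|\alpha_j|^p+|\beta_j|^p)\Big)=0 .
\]
By Clarkson's inequality~\cite{Cla}, each term is nonpositive if $p>2$ and nonnegative if $p<2$, and it vanishes only if $|\alpha_j|=|\beta_j|$. Hence $y'_j\in\{a'_j,b'_j\}$ for all $j$. It follows that $b'-a'$, $m'-a'$ and $y'-m'$ have the same profile, and that some entries of this profile sum to $\|y'-a'\|_p^p/\|b'-a'\|_p^p=\theta_i$.

Now combine gadgets $1,\dots,k$ in one of the following ways.
\begin{itemize}
\item For $\ks_k^+$, they share $a$ and $b$.
\item For $K_{3,k}$ plus a triangle on the side of size $3$, they share $a$, $b$ and $m$.
\item For $\kp_k^+$, each is built on the pair $m,y$ of the previous one.
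\item For $\kf_k^+$, each is built on the pair $a,m$ of the previous one.
\item For $\kr_k$, place $a_0,m_1,a_1,\dots,a_k$ at equal steps on a line, and build gadget $i$ on $a_{i-1},a_i$. The edge $a_0a_k$ forces these vertices to be equally spaced on a line in every isometric embedding.
\end{itemize}
In each case, an isometric embedding in $\ell_p^N$ yields a single profile that has subsums $\theta_1,\dots,\theta_k$ and $1$. Its $N$ entries span a space of dimension at least $k+1$ over $\mathbb Q$, so $N>k$. The five graphs used are minors of those in the statement.
\end{proof}

For wheels we detect dimension through singularities, as in the equimeasurability theorem of Plotkin and Rudin~\cite{Rud}. The direct argument fails when $p$ is an even integer, so for $p>2$ we pass to the conjugate exponent.

\begin{lemma}\label{lem:wheel}
If $1<p<\infty$ and $p\ne2$, then $f_p(W_n)\to\infty$.
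\end{lemma}
\begin{proof}
As $f_p(W_n)$ is nondecreasing, suppose for a contradiction that it is at most $N$ for all $n$.

\medskip\noindent\textbf{Case 1: $p<2$.} Choose distinct $c_1,\dots,c_{N+1}\in(0,1)$. In $\ell_p^{N+1}$, put the centre at $(c_j)$ and the rim at the points $(t,\dots,t)$ for $t=0,\frac1n,\dots,1$. By strict convexity, the rim is equally spaced on a line in every isometric embedding. Letting $n\to\infty$ along a subsequence, we get $c',v\in\RR^N$ with
\[
\sum_{j\le N}|c'_j-tv_j|^p=\sum_{j\le N+1}|c_j-t|^p\qquad\text{for all }t\in[0,1].
\]
The right side fails to be $C^2$ at $N+1$ points of $(0,1)$, and the left side at no more than $N$. This is a contradiction.

\medskip\noindent\textbf{Case 2: $p>2$.} We first prove the following.
\begin{quote}\em
$(\star)$ Given random variables $V_1,\dots,V_n$ on a finite probability space, there are $V'_1,\dots,V'_n$ on a space with at most $N$ points such that $\EE V_i'=\EE V_i$ and $\EE|V_i'|^p\le\EE|V_i|^p$ for all $i$, and $\EE(\sum V_i')^2=\EE(\sum V_i)^2$.
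\end{quote}
Work in $L_p$ of the given space. Put the centre of a wheel at $0$, and its rim at $z_i=1+\varepsilon(V_1+\dots+V_i)$ for $0\le i\le n$ and $z_{n+1}=2z_n$. Reproduce the edge lengths in $\ell_p^N$, with the centre at $0$ and the rim at points $z_i'$. Strict convexity gives $z'_{n+1}=2z_n'$.

Along a sequence $\varepsilon\to0$ we have $z_0'\to c$ and $(z_i'-z'_{i-1})/\varepsilon\to v_i$, where $\|c\|_p=1$ and $\|v_i\|_p^p=\EE|V_i|^p$. The function $\Phi=\|\cdot\|_p^p$ is $C^2$, and the quantities
\[
\varepsilon^{-1}\big(\Phi(z_i)-\Phi(z_{i-1})\big)\quad\text{and}\quad
\varepsilon^{-2}\big(\Phi(2z_n-z_0)-2\Phi(z_n)+\Phi(z_0)\big)
\]
are determined by the edge lengths. Comparing their limits for $z$ and $z'$, with $s=\sum v_i$, we obtain
\[
\sum_j\sgn(c_j)|c_j|^{p-1}v_{ij}=\EE V_i,\qquad \sum_j|c_j|^{p-2}s_j^2=\EE\Big(\sum V_i\Big)^2 .
\]
Give each $j$ with $c_j\ne0$ probability $|c_j|^p$, and set $V_i'(j)=v_{ij}/c_j$. This proves $(\star)$.

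Let $q=p/(p-1)\in(1,2)$ and $J(x)=\sgn(x)|x|^{q-1}$. On $(-1,1)$, let $\mu$ be a measure with density proportional to $(1-t^2)^{(1-q)/2}$. This is the classical Riesz equilibrium density: $\int|x-t|^{q-2}\,d\mu(t)$ is constant for $x\in[-1,1]$~\cite[Chapter~II]{Lan}. The integral clearly decreases in $|x|$ for $|x|\ge1$. So we can normalize $\mu$ such that the even function $\Gamma(x)=\frac1q\int|x-t|^qd\mu(t)$ has $\Gamma''=1$ on $[-1,1]$ and $\Gamma''\le1$ elsewhere. Then
\[
\Gamma(x)\le\Gamma(0)+x^2/2 ,
\]
with equality on $[-1,1]$. On that interval we also have $\int J(x-t)\,d\mu(t)=\Gamma'(x)=x$.

Let $X$ be uniformly distributed on $N+1$ points of $(-1,1)$. Put $V_t=J(X-t)$, $h(t)=\EE V_t$ and $r(t)=\EE|V_t|^p$. We have $\int V_t\,d\mu=X$ and $(X-t)V_t=\frac1q|X-t|^q+\frac1p|V_t|^p$. Integrating the latter gives
\begin{equation}\label{eq:young}
\EE X^2=\Gamma(0)+\tfrac12\EE X^2+\int\big(th(t)+r(t)/p\big)\,d\mu(t).
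\end{equation}

Divide $(-1,1)$ into $n$ equal intervals $I_i$, and apply $(\star)$ to the variables $\int_{I_i}V_t\,d\mu$. Let $V_i'$ be the resulting variables and $Y_n=\sum V_i'$, and write $\tilde V_t=V_i'/\mu(I_i)$ for $t\in I_i$. Then $\int\tilde V_t\,d\mu=Y_n$ and $\EE Y_n^2=\EE X^2$. Also $\EE\tilde V_t\to h(t)$ uniformly as $n\to\infty$, and $\int\EE|\tilde V_t|^pd\mu\le\int r\,d\mu$ by Jensen's inequality.

Along a subsequence, $Y_n$ converges in distribution to a variable $Y$ that takes at most $N$ values and has $\EE Y^2\le\EE X^2$. Since $q<2$, moments of order $q$ converge as well. For a continuous $\eta:[-1,1]\to\RR$, integrate Young's inequality
\[
(Y_n-\eta(t))\tilde V_t\le\tfrac1q|Y_n-\eta(t)|^q+\tfrac1p|\tilde V_t|^p
\]
and pass to the limit. This gives
\[
\EE X^2\le\int\Big(\tfrac1q\EE|Y-\eta(t)|^q+\eta(t)h(t)+r(t)/p\Big)d\mu(t).
\]
For $\eta(t)=t$, the right side is at most $\EE X^2$, by \eqref{eq:young} and the bound on $\Gamma$. So this $\eta$ minimizes the right side. Differentiating in $\eta$ yields
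\[
\EE J(Y-t)=h(t)=\EE J(X-t)\qquad\text{for all }t\in(-1,1).
\]
The right side is nondifferentiable at $N+1$ points, and the left side at no more than $N$. This is a contradiction.
\end{proof}

We now prove the lower bound in Theorem~\ref{thm:poly}.

\begin{lemma}
For each $n\geq1$ there is a graph $G$ with $f_\infty(G)\ge n^3$ that has no $\U_\infty^k$ minor for any $k>32n+2$.
\end{lemma}
\begin{proof}
A \emph{chain} is the square of the path $w_0v_0w_1v_1\cdots w_{n^2}v_{n^2}$, together with the \emph{twist edges} $w_{jn}v_{(j+1)n}$ for $0\le j<n$. The edges $v_iw_i$ are its \emph{rungs}. The vertices with indices from $jn$ to $(j+1)n$ induce a copy of $\kn_n$, called a \emph{link}. The \emph{interior} of a link is obtained by deleting the four vertices of its two end rungs. Let $G$ consist of $n$ chains with their rungs $v_0w_0$ identified.

\medskip\noindent\emph{The dimension.} Number the other $n^3$ rungs chain by chain, in increasing order of $i$. Give the $\nu$th rung the position $4^\nu$, and give $v_0w_0$ the position $0$. Let $L>2\cdot4^{n^3}$. On a circle of length $2L$, place the ends $v_i$ and $w_i$ of a rung with position $\theta_i$ at $\theta_i$ and $\theta_i+L$. Let $d$ be distance along the circle.

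Suppose that a potential $\phi$ has $\phi(w_i)-\phi(v_i)=L$, where $i\ge1$, and put $\delta=L-(\phi(w_0)-\phi(v_0))$. The paths $v_0\cdots v_i$ and $w_0\cdots w_i$ give $\delta\le2\theta_i$.

Let $w_av_b$ be the twist edge with $a<i\le b$. The paths $v_i\cdots v_bw_a\cdots w_0$ and $w_iv_{i-1}\cdots v_0$ have lengths $L-\theta_i+2\theta_a$ and $L-\theta_i+2\theta_{i-1}$. So $\delta\ge2\theta_i-4\theta_{i-1}\ge\theta_i$.

Thus $L-|\phi(w_0)-\phi(v_0)|\in[\theta_i,2\theta_i]$ whenever the rung $v_iw_i$ is tight. These $n^3$ intervals are disjoint, so $f_\infty(G)\ge n^3$.

\medskip\noindent\emph{Excluding $\kn_k$.} This graph is $3$-connected, so it would be a minor of a link. That forces $k\le n$.

\medskip\noindent\emph{Excluding $\kp_k$ and $\kf_k$.} Both graphs are Hamiltonian, so deleting two vertices leaves at most two components. A model of either therefore restricts to a model in two chains, which have $2n$ links in all.

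The graph $\kp_k$ has $\lfloor(k+1)/4\rfloor$ disjoint $K_4$ minors. Each must use a twist edge, as $G$ has treewidth $2$ without those edges. Hence $k\le8n+2$.

A model of $\kf_k$ gives $\lceil k/2\rceil$ disjoint connected sets that contain cycles, all adjacent to a further connected set $X$. Such a set inside the interior of a link contains two consecutive vertices of the defining path, and these separate the square of the path. If three sets lay in one interior, then $X$, being adjacent to the middle one, would be trapped between two successive such pairs. It could not be adjacent to both other sets. So each link meets at most $2+4$ of the sets, and $k\le24n$.

\medskip\noindent\emph{Excluding $\ks_k$.} A model consists of disjoint connected sets $A,B,D_1,\dots,D_k$, where each $D_i$ has two parts that are both adjacent to $A$ and to $B$. All but two of the $D_i$ lie in a single chain each and avoid $v_0,w_0$. It suffices to show that at most $32$ of these lie in any given chain. The traces of $A$ and $B$ on that chain, and on each link, are connected or empty.

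A link is outerplanar after deleting one edge, so it has no $K_{2,5}$ minor. Hence it meets at most $4+4$ of the $D_i$.

Say that $A$ \emph{crosses} a link if it meets both end rungs, and likewise for $B$. We claim that no $D_i$ meets a link crossed by both. Otherwise $D_i$ lies in its interior. One of the two sets, say $B$, does not contain both ends of the twist edge, so it contains one of any two consecutive vertices of the link. The link minus $B$ is then a forest, in which at most one edge joins $A$ to $D_i$. This is a contradiction.

At most two links meet $A$ without being crossed by it, and likewise for $B$. Suppose that $D_i$ avoids these four links. Some link that meets $D_i$ also meets $A$, so it is crossed by $A$, and its neighbouring links meet $A$. Continuing in this way, all links that meet $D_i$ are crossed by $A$, and similarly by $B$. This contradicts the claim. So the chain contains at most $4\cdot8$ of the $D_i$.
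\end{proof}

\section{$2$-connected graphs}\label{sec:2conn}

In a tree-decomposition, the \emph{adhesion sets} at a node are the intersections of its bag with the neighbouring bags. Its \emph{torso} is the subgraph induced by its bag, with each adhesion set made into a clique. We call the adhesion sets of size $2$ the \emph{glued edges} of the torso, and count them with multiplicity. A connected set of $G$ meets each bag in a set that is empty or connected in the torso.

The next lemma summarizes the contracted SPQR tree of~\cite[Section~6.1 and Lemmas~21, 24 and~25]{FHJM}.

\begin{lemma}[\cite{FHJM}]\label{lem:spqr}
Let $G$ be $2$-connected, with minimum degree at least $3$ and no $\ks_k$, $\kp_k$ or $\kf_k$ minor. Then $G$ has a tree-decomposition, with all adhesion sets of size $2$, such that:
\begin{enumerate}[(i)]
\item every path of the tree has at most $6k$ nodes;
\item every torso is a minor of $G$, and is either $3$-connected with distinct glued edges, or \emph{series-parallel}, meaning a single edge or a $2$-connected graph of treewidth $2$;
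\item each side of a tree edge with adhesion set $\{u,v\}$ contains a model of $K_4-e$ in which $u$ and $v$ represent the ends of $e$;
\item every bond of a torso contains fewer than $k$ glued edges.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all} for $1<p<\infty$]
Let $G$ have no $\U_p^k$ minor. By Lemma~\ref{lem:basic}, we may assume that Lemma~\ref{lem:spqr} applies. Oporowski, Oxley and Thomas~\cite{OOT} proved that $3$-connected graphs with no $W_k$ or $K_{3,k}$ minor have order bounded in terms of $k$. So the $3$-connected torsos have bounded $f_p$, and their nodes have bounded degree in the tree.

Consider a series-parallel torso, with glued edges repeated according to their multiplicity. By (iii), a cycle contains at most $k$ glued edges, as there is no $\kr_k$ minor. Deleting an edge $st$ leaves a series-parallel network with terminals $s$ and $t$.

In any such network, the number of glued edges is at most $xy$, where $x$ and $y$ are the largest numbers of glued edges on an $s$--$t$ path and in a bond separating $s$ from $t$. This follows by induction: series composition adds the values of $x$ and takes the larger $y$, and parallel composition does the opposite. So by (iv) the node has degree at most $k^2$.

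By (i), the tree has bounded size. Lemmas~\ref{lem:basic} and~\ref{lem:sums} now bound $f_p(G)$ in terms of $k$ alone.
\end{proof}

For $p\in\{1,\infty\}$ we decompose further, following~\cite[Section~7]{FHJM}. The \emph{$m$-fan} is a path $v_1\cdots v_m$ plus a vertex $v_0$, its \emph{centre}, adjacent to the whole path. A fan subgraph is \emph{reducible} if $m\ge5$ and $v_2,\dots,v_{m-1}$ have degree $3$ in the host graph. A graph without one is \emph{fan-reduced}.

Let $R$ be a $3$-connected torso that is not a wheel. For each maximal reducible fan of $R$, delete $v_3,\dots,v_{m-2}$ and add the edge $v_2v_{m-1}$. The added edges are pairwise disjoint. The result is a $3$-connected fan-reduced minor of $R$, which we call its \emph{core}.

Replace the node of $R$ by a node for the core, joined to one node for each of these fans. The latter has bag $\{v_0,v_2,\dots,v_{m-1}\}$, its torso is a wheel, and it meets the core in the triangle $v_0v_2v_{m-1}$. Attach each former neighbour to a new node that contains its glued edge.

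We call the result the \emph{coarse decomposition}. Its nodes are series-parallel nodes, wheel nodes and core nodes, and each path of its tree has at most $18k$ nodes. The edges at a vertex of a $3$-connected graph form a bond. Hence each vertex of a wheel or core is incident with fewer than $k$ glued edges.

\begin{proof}[Proof of Theorem~\ref{thm:all} for $p=1$]
Let $G$ have no $\U_1^k$ minor. We may assume that it has a coarse decomposition, which we root. We bound $f_1$ of the union of the torsos at a node and its descendants, by induction on the height of the node.

At a series-parallel node, apply Lemmas~\ref{lem:basic}, \ref{lem:tree} and~\ref{lem:l1glue}.

At a wheel node, the glued edges are $(k+9)$-separated by Lemma~\ref{lem:l1}, since each glued spoke can have its own colour. Apply Lemma~\ref{lem:l1glue}, and then Lemma~\ref{lem:sums} for the triangle if necessary.

By~\cite[Lemma~40]{FHJM}, a $3$-connected fan-reduced graph with no $\U_\infty^k$ minor has a vertex cover whose size $\tau$ is bounded in terms of $k$. So a core node has at most $(k+1)\tau$ neighbours, and its torso has $f_1\le2^\tau$. Apply Lemma~\ref{lem:sums} once for each child.

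As the height is at most $18k$, this bounds $f_1(G)$.
\end{proof}

\section{$3$-connected graphs}\label{sec:3conn}

In this section $C$ is a $3$-connected fan-reduced graph with no $\U_\infty^k$ minor, and \emph{small} means bounded by a polynomial in $k$. The proof in~\cite{FHJM} bounds the vertex cover number of $C$, at a cost of three exponentials. We bound its treedepth instead, together with the number of parts of $C$ that two disjoint connected sets can both reach.

We use three facts from~\cite{FHJM}.
\begin{enumerate}[(F1)]
\item $C$ has no minor isomorphic to the $2\times\ell$ grid, where $\ell=12k^2+7k$ (Lemma~30).
\item $C$ contains no subdivision of a $\Delta$-fan, for some small $\Delta$ (Lemma~35, applied with parameter $\ell$).
\item A $3$-connected graph with no $m$-fan minor has no path of length more than $3(8m^3)^m$ (Lemma~32, as used in the proof of Lemma~37).
\end{enumerate}

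\begin{lemma}\label{lem:four}
Let $T_1,\dots,T_4$ be connected sets of $C$, any two of them equal or disjoint, with $T_1\ne T_2$ and $T_3\ne T_4$. Then there are no $k+2$ disjoint sets avoiding them, each consisting of two adjacent connected parts, one adjacent to $T_1$ and $T_2$ and the other to $T_3$ and $T_4$.
\end{lemma}
\begin{proof}
Swapping $T_3$ and $T_4$ if necessary, we may assume that $T_1\cup T_3$ and $T_2\cup T_4$ are disjoint. Use one of the $k+2$ sets to connect each union. The other $k$ complete a model of $\ks_k$.
\end{proof}

\begin{lemma}\label{lem:fan}
There is a small $m$ such that $C$ has no $m$-fan minor.
\end{lemma}
\begin{proof}
An $n$-fan minor gives a path $P$ and a tree $T$ that meets $P$ exactly in its $n$ leaves. By (F2), $T$ has maximum degree less than $\Delta$. Suppress its vertices of degree $2$ and root it at an inner vertex. By (F1) and the Erd\H os--Szekeres theorem, each root-to-leaf path has fewer than $\ell^2$ inner vertices.

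Let $t$ be the number of vertices $x$ whose subtree has height exactly $2$. Then $n\le\Delta+t\ell^2\Delta^2$, so it suffices to show that $t$ is small. Assume $t\ge2$. These subtrees are disjoint, and deleting them leaves a tree $T^\circ$. For each such $x$, choose a child $y$ that is not a leaf, two leaves below $y$, and a leaf $u$ below $x$ but not below $y$. The two leaves below $y$ span a subpath $P_x$ of $P$.

If $k+2$ of the paths $P_x$ are disjoint, we get an $\kf_k$ minor whose centre is formed by $T^\circ$ and the vertices $x$. So they are not. As their ends are distinct, some edge of $P$ lies in at least $t/(k+1)$ of them. This edge splits $P$ into paths $P_1$ and $P_2$. For at least half of the corresponding $x$, the leaf $u$ lies in the same $P_i$. Lemma~\ref{lem:four}, applied to $P_1,P_2,P_i,T^\circ$, gives $t<2(k+1)(k+2)$.
\end{proof}

Fix this $m$. The \emph{treedepth} $\td$ of a graph is the maximum over its components. For a connected graph $G$ it is $1+\min_v\td(G-v)$, and the empty graph has treedepth $0$.

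\begin{lemma}\label{lem:td}
The treedepth of $C$ is small.
\end{lemma}
\begin{proof}
Let $T$ be a depth-first search tree of $C$, and let $T_v$ be the subtree at $v$. The neighbours of $T_v$ lie on the path from $v$ to the root, so there are fewer than $m$ of them. The bags $\{v\}\cup N(T_v)$ form a tree-decomposition indexed by $T$. Deleting a whole bag for each node deleted from $T$ shows that $\td(C)\le m\td(T)$.

Give each leaf rank $1$. Give each other vertex the largest rank of its children, plus $1$ if that rank occurs at least twice. Let $\sigma$ be the rank of the root, that is, the Strahler number of $T$. The vertices of rank $\sigma$ form a path, and deleting it leaves trees of smaller rank. By (F3), repeated bisection removes this path in $O(m\log m)$ rounds. So $\td(T)=O(\sigma m\log m)$, and it remains to bound $\sigma$.

We build a path $Q$ down from the root. For $i=1,\dots,\sigma-1$, descend to the last vertex $v_i$ of rank $\sigma-i+1$. It has two children $s_i,c_i$ of rank $\sigma-i$. Name them so that the highest neighbour of $T_{s_i}$ is at least as high as that of $T_{c_i}$, and continue from $c_i$.

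Let $i\ge m$, and suppose that $T_{c_i}$ has a neighbour strictly above $v_{i-m+1}$. Then so do $T_{c_j}$ and $T_{s_j}$ for all $i-m<j\le i$. This gives an $m$-fan minor whose centre is the part of $Q$ above $v_{i-m+1}$, which is impossible. So all neighbours of $T_{c_i}$ lie on the subpath of $Q$ from $v_{i-m+1}$ to $v_i$.

If $\sigma>m(m+1)$, the values $i=2m,3m,\dots,(m+1)m$ give $m$ disjoint subpaths, each of which separates the ends of $Q$ in $C$. Take two internally disjoint paths between these ends. Each of the $m$ subpaths joins them, which again gives an $m$-fan minor. Hence $\sigma\le m(m+1)$.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $A,B$ be disjoint connected sets of $C$. There are no $3k$ disjoint connected sets that avoid $A\cup B$, are adjacent to both $A$ and $B$, and each contain a cycle.
\end{lemma}
\begin{proof}
Suppose that there are. Enlarge the sets so that, with $A$ and $B$, they partition $V(C)$. Take a maximal family of disjoint pairs of adjacent sets among the $3k$. It has fewer than $k$ pairs, as there is no $\ks_k$ minor. Absorb these pairs into $A$. At least $k$ sets $H$ remain, each with $N(H)\subseteq A\cup B$.

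We show by induction on $|H|$ that, after enlarging $A$ and $B$ inside $H$, some connected subset of the rest of $H$ contains two disjoint paths from $N(A)$ to $N(B)$. Doing this for $k$ sets gives an $\ks_k$ minor.

If $H$ itself has no two such paths, then by Menger's theorem some $z\in H$ meets all paths in $H$ from $N(A)$ to $N(B)$. There is a component $K$ of $H-z$ such that $K\cup\{z\}$ contains a cycle. As $z$ is not a cutvertex, $K$ is adjacent to exactly one of $A$ and $B$, say to $A$. Add to $B$ a path in $H-K$ from $z$ to a neighbour of $B$.

If $z$ has only one neighbour in $K$, then $K$ contains a cycle and we apply induction to $K$. Otherwise we claim that $K$ contains two disjoint paths from $N(A)$ to $N(z)$. If not, some $z'$ meets all such paths. Then $\{z,z'\}$ separates a neighbour of $z$ in $K-z'$ from $A$, contrary to $3$-connectivity.
\end{proof}

\begin{lemma}\label{lem:forest}
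Let $Z\subseteq V(C)$ have small size. Then the union $F$ of the acyclic components of $C-Z$ has a small vertex cover.
\end{lemma}
\begin{proof}
Every leaf of $F$ has two neighbours in $Z$. From each vertex of a path in $F$ we can leave the path and reach $Z$, and these routes are disjoint outside $Z$. So by Lemma~\ref{lem:fan}, paths in $F$ have fewer than $m|Z|$ vertices.

Let $F'$ be a component with an edge, and let $y$ be one of its leaves. By $3$-connectivity, $F'-y$ also has two neighbours in $Z$. By Lemma~\ref{lem:four}, there are at most $(k+2)|Z|^4$ such components.

Root each such $F'$. Call a vertex \emph{low} if it has children but no grandchildren. If the root is not low, deleting the low vertices and their children leaves a tree $F^\circ$. For each low $x$, choose a child $y$. It has two neighbours in $Z$, while $x$ with its other children is adjacent to both $F^\circ$ and $Z$. By Lemma~\ref{lem:four}, $F'$ has at most $(k+2)|Z|^3$ low vertices.

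The low vertices and their ancestors cover all edges of $F$, and their number is small.
\end{proof}

We can now refine the coarse decomposition.

\begin{lemma}\label{lem:structure}
There is a polynomial $a=a(k)\geq6$ with the following property. Every $2$-connected graph $G$ with minimum degree at least $3$ and no $\U_\infty^k$ minor has a tree-decomposition such that:
\begin{enumerate}[(i)]
\item every path of the tree has at most $a$ nodes;
\item every node is a series-parallel or wheel node of the coarse decomposition, or is \emph{light}, meaning that its torso has a vertex cover of size at most $a$ that includes all adhesion sets at the node;
\item for any two disjoint connected sets $A,B$ of $G$, at most $a$ bags meet both.
\end{enumerate}
\end{lemma}
\begin{proof}
We replace each core $C$ by a rooted tree of connected sets $H$, with root $V(C)$. Given $H$, choose $v_H\in H$ whose deletion lowers $\td(C[H])$. The children of $H$ are the components of $C[H]-v_H$ that contain a cycle. The bag of $H$ consists of $Z_H=N(H)\cup\{v_H\}$ and the acyclic components of $C[H]-v_H$.

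This is a tree-decomposition of $C$, and its adhesion sets at $H$ lie in $Z_H$. Its height and the sizes $|Z_H|$ are at most $\td(C)$. By Lemmas~\ref{lem:td} and~\ref{lem:forest}, each torso has a small vertex cover containing $Z_H$.

Attach each former neighbour of the core to a bag that contains its adhesion set. Each bag receives a small number of them, because each vertex is on fewer than $k$ glued edges, and because the triangles contain pairwise disjoint edges. Add these adhesion sets to the vertex cover. This proves (i) and (ii).

For (iii), we count in three steps.

\emph{Nodes of Lemma~\ref{lem:spqr}.} Root that tree, and consider the nodes at a fixed positive depth whose bags meet both $A$ and $B$. The \emph{interior} of such a node is the union of the bags in its subtree, minus its adhesion set $\{u,v\}$ with the parent. The interiors are disjoint. At most two of them contain all of $A$ or all of $B$. For the others, one of $u,v$ is in $A$ and one is in $B$. Removing their interiors leaves $A$ and $B$ connected. By Lemma~\ref{lem:spqr}(iii), there are fewer than $k$ of them, as otherwise we get an $\ks_k$ minor. So at most $6k(k+1)$ nodes of that tree meet both sets.

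\emph{Light nodes in one core $C$.} Restrict $A$ and $B$ to $C$. The bag of $H$ lies in $N[H]$. The sets $H$ for which $N[H]$ meets both $A$ and $B$ form a subtree containing the root. Its height is small, so it suffices to bound the number $t$ of its leaves. These are disjoint connected sets that contain cycles.

Fix $a_0\in A$ and $b_0\in B$, and let $H_1,\dots,H_{t'}$ be the leaves that contain neither, where $t'\ge t-2$. Let $A_i$ be a path in $A$ from $a_0$ to $N[H_i]$, stopped at its first vertex there, and define $B_i$ likewise.

The path $A_i$ meets fewer than $m$ of the sets $H_j$. Indeed, each of those contains a connection from $A_i$ to $B$, and $m$ of them would give an $m$-fan minor with centre $B$. The same holds for $B_i$. By greedy selection, there is a set $I$ of at least $t'/(4m)$ indices such that $A_i\cup B_i$ avoids $H_j$ for all $i,j\in I$. Lemma~\ref{lem:cycles}, applied to $\bigcup_{i\in I}A_i$ and $\bigcup_{i\in I}B_i$, gives $|I|<3k$. So $t$ is small.

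\emph{Wheels attached to one core.} Restrict $A$ and $B$ to the $3$-connected torso from which the core arose. At most two wheels contain all of $A$ or all of $B$ outside their triangle. For every other wheel that meets both sets, the triangle meets both. That wheel is therefore attached to one of the light nodes just counted, each of which carries a small number of wheels.
\end{proof}

\section{Finishing the proof}\label{sec:finish}

It remains to build few potentials on the decomposition of Lemma~\ref{lem:structure}. Potentials that vanish on the top separators of disjoint subtrees can be added at no cost. By property (iii), only a small number of bags are lost when we insist on this vanishing. The cost of each level is thus added to the total, whereas in~\cite{FHJM} it is multiplied.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:poly}]
Let $G$ have no $\U_\infty^k$ minor, and let $d$ be a distance function on $G$. By Lemma~\ref{lem:basic}, we may assume that $G$ has a decomposition as in Lemma~\ref{lem:structure}. Denote its bags by $\beta_x$.

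Give the edges of each torso the lengths $d(u,v)$. Its shortest-path metric is then the restriction of $d$. Each torso has $f_\infty\le a$, by Lemma~\ref{lem:basic} and because $f_\infty$ is at most $4$ on wheels and at most the vertex cover number in general~\cite[Lemmas~41 and~7]{FHJM}. So each bag carries $a$ functions that are $1$-Lipschitz and together make all its edges tight.

Say that a potential \emph{realizes} a function on a bag if the two differ by a constant on that bag. It suffices to prove the following statement and apply it $a$ times.
\begin{quote}\em
Given a $1$-Lipschitz function $\psi_x$ on each bag $\beta_x$, there is a family of $O(ka^4)$ potentials such that each $\psi_x$ is realized by one of them.
\end{quote}

Root the tree, and let $V_t$ be the union of the bags in the subtree at $t$. Define a nonempty set $Z_t\subseteq\beta_t$ of size at most $a$, containing the adhesion set with the parent, as follows.
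\begin{itemize}
\item For a light node, take the vertex cover from (ii).
\item For a series-parallel node, take that adhesion set, or any edge of the torso if $t$ is the root.
\item For a wheel node, take that adhesion set, the centre, one rim vertex, and the triangle if there is one.
\end{itemize}
A potential is \emph{$t$-local} if it vanishes outside $V_t\setminus Z_t$. A node $x$ of the subtree at $t$ is \emph{alive at $t$} if some $t$-local potential realizes $\psi_x$.

\medskip\noindent\textbf{Claim 1.} \emph{At most $a^3$ nodes of the subtree at $t$ are not alive at $t$.}

A shortest-path forest rooted at $Z_t$ partitions $V(G)$ into at most $a$ connected cells. By (iii), at most $a^3$ bags meet two cells.

Suppose that $\beta_x$ lies in the cell of $z\in Z_t$. Extend $\psi_x$ to a potential $\psi$, shifted so that $\psi(z)=0$. For $u\in\beta_x$ we have $|\psi(u)|\le d(u,z)=d(u,Z_t)$. So the function equal to $\psi$ on $\beta_x$ and to $0$ on $Z_t$ is $1$-Lipschitz. Extend it to a potential and then reset it to $0$ outside $V_t$. The result is a $t$-local potential, so $x$ is alive at $t$.

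\medskip\noindent\textbf{Claim 2.} \emph{Given a $t$-local potential $\phi_s$ for each child $s$ of $t$, there are $2k+3$ potentials, all $t$-local, such that each $\phi_s$ differs on $V_s$ by a constant from one of them.}

First consider the children whose adhesion set with $t$ lies in $Z_t$. For these, $\phi_s$ vanishes on that adhesion set. So one potential can equal $\phi_s$ on each such $V_s$ and $0$ elsewhere. If $t$ is light, there are no other children.

Otherwise $Z_t$ is connected in the torso. Contract it to a vertex $z$, obtaining a graph $K$ of treewidth at most $2$. Equip $K$ with the quotient distance
\[
d_K(u,v)=\min\{d(u,v),\,d(u,Z_t)+d(v,Z_t)\},\qquad d_K(u,z)=d(u,Z_t).
\]
The adhesion set of each remaining child $s$ becomes an edge $e_s$ of $K$, across which $\phi_s$ changes by at most $d_K(e_s)$.

Each bond of $K$ contains at most $k+1$ of the edges $e_s$. For a series-parallel node this is Lemma~\ref{lem:spqr}(iv). For a wheel, a bond has at most two rim edges and fewer than $k$ glued spokes. By Lemma~\ref{lem:tree}, the edges $e_s$ are $(2k+2)$-separated by a cut decomposition of $d_K$. We may assume that none of its sets contains $z$.

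Fix a colour. If $X$ has positive weight and cuts an edge $e_s=uv$ of this colour, define $\varepsilon_X\in[-1,1]$ by
\[
\varepsilon_X\big(\one_X(u)-\one_X(v)\big)=\frac{\phi_s(u)-\phi_s(v)}{d_K(e_s)}.
\]
Otherwise put $\varepsilon_X=0$. Then $\sum_X\varepsilon_X\lambda_X\one_X$ is a potential on $K$ that vanishes at $z$. It has the same increment as $\phi_s$ across each $e_s$ of this colour.

Regard it as a $1$-Lipschitz function on $\beta_t$. Extend it to $V_s$ by $\phi_s$ plus a constant for each child $s$ of this colour. Extend it to the other sets $V_s$ in any $1$-Lipschitz way, and by $0$ outside $V_t$. This is a $t$-local potential, and doing this for each colour proves the claim.

\medskip
Let $n_t$ be the least number of $t$-local potentials that realize $\psi_x$ for all $x$ alive at $t$. For the children $s$ of $t$, the sets $V_s\setminus Z_s$ are pairwise disjoint and nonadjacent, and they avoid $\beta_t$. So a sum of one $s$-local potential for each child $s$ is a $t$-local potential, and it agrees with the corresponding summand on $V_s$. Thus $\max_sn_s$ potentials take care of all nodes that are alive at some child.

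By Claim~1, the subtree at each child contains at most $a^3$ further nodes that are alive at $t$. We deal with them by $a^3$ applications of Claim~2. One more potential takes care of $t$ itself. Hence
\[
n_t\le\max_sn_s+(2k+3)a^3+1 .
\]
By (i), the root $r$ has $n_r=O(ka^4)$. By Claim~1, at most $a^3$ nodes are not alive at $r$, and each of them receives a potential of its own. This proves the statement above.

We conclude that $f_\infty(G)=O(ka^5)$, which is polynomial in $k$.
\end{proof}

\end{document}
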